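\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,esint,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathsf X}
\newcommand{\dist}{\mathsf d}
\newcommand{\m}{\mathsf m}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Leb}{\mathcal L}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
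\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Subgraphs of $\BV$ functions on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the perimeter measure and the normal of the subgraph of a $\BV$ function on an arbitrary metric measure space, with no curvature, dimension, doubling or Poincar\'e assumption. This extends results of Antonelli, Brena and Pasqualetto for $\RCD(K,N)$ spaces.

If $g$ is the density of the total variation, the area density can take every value between $\sqrt{1+g^2}$ and $1+g$. We give necessary and sufficient conditions for it to take the classical value $\sqrt{1+g^2}$, both for a single function and for all functions on a space. We verify them on $\MCP(K,N)$ spaces with a Poincar\'e inequality, in particular on all essentially non-branching ones.
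\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the relation between a function of bounded variation and the perimeter of its subgraph. Throughout, $(\X,\dist,\m)$ is a \emph{metric measure space}: $(\X,\dist)$ is complete and separable, and $\m\ge0$ is a Borel measure that is finite on bounded sets. The product $\X\times\R$ carries the distance $\sqrt{\dist(x,y)^2+|t-s|^2}$, the measure $\m\otimes\Leb^1$, and the projections $\pi^1,\pi^2$. For a Borel function $f\colon\X\to\R$ we put
\[
\G_f\coloneqq\{(x,t):t<f(x)\},\qquad E_t\coloneqq\{f>t\}.
\]
If $f\in\BV_\loc(\X)$, we write $|\D f|=g_f\m+|\D f|^s$, and we fix an $\m$-negligible Borel set $S_f$ on which the singular part $|\D f|^s$ is concentrated. We say that the \emph{classical area formula} holds for $f$ if
\begin{equation}\label{eq:classical}
\pi^1_*|\D\chi_{\G_f}|=\sqrt{1+g_f^2}\,\m+|\D f|^s .
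\end{equation}

In $\R^n$ the study of subgraphs goes back to Miranda \cite{Mir64}; see \cite[Section 4.1.5]{GMS} for a full account and \cite{DMV} for Carnot groups. In metric measure spaces, the left-hand side of \eqref{eq:classical} is known to lie between $|\D f|$ and $|\D f|+\m$ \cite{AMP,APS}. For Sobolev functions on PI spaces, Ambrosio, Pinamonti and Speight \cite{APS} bounded it from below by $\sqrt{1+g_f^2}\,\m$, and from above by the same expression with the minimal $1$-weak upper gradient in place of $g_f$. These two gradients can differ, by an example of Hakkarainen, Kinnunen, Lahti and Lehtel\"a \cite{HKLL}, who described the relaxed area functional on PI spaces up to a constant. The only condition known to the authors of \cite{APS} that makes the two gradients agree was the $\RCD$ condition \cite{GH}. Antonelli, Brena and Pasqualetto \cite[Theorems 3--5]{ABP} proved \eqref{eq:classical} for all $\BV$ functions on $\RCD(K,N)$ spaces with $N<\infty$, and computed the normal of $\G_f$ in harmonic coordinates. Their proof is a blow-up argument based on the structure theory of those spaces.

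We remove all assumptions on the space. To state the results, let $\V=\V(\X)$ be the space of bounded derivations with bounded divergence and bounded support, and let $\V_1\coloneqq\{b\in\V:|b|\le1\}$. For $f\in\BV_\loc(\X)$ and $b\in\V$, the component $\nu_f(b)$ along $b$ of the polar vector of $f$ is defined by
\begin{equation}\label{eq:polar}
\int f\dive(\zeta b)\dd\m=-\int\zeta\,\nu_f(b)\dd|\D f|\qquad\text{for every Lipschitz }\zeta .
\end{equation}
These notions come from \cite{DM} and are recalled in Section \ref{sec:fields}. We write $\nu_E$ for $\nu_{\chi_E}$. We also need two measures on $\X\times\R$:
\[
\Lambda_f\coloneqq\int_\R|\D\chi_{E_t}|\otimes\delta_t\dd t,\qquad\Gamma_f\coloneqq(\mathrm{id},f)_*\m .
\]

The first result identifies the perimeter measure of the subgraph, and hence its projection.

\begin{thm}[Area formula]\label{thm:area}
Let $(\X,\dist,\m)$ be a metric measure space and let $f\in L^1_\loc(\m)$. Then $f\in\BV_\loc(\X)$ if and only if $\G_f$ has finite perimeter in $\Omega\times\R$ for every bounded open $\Omega\subseteq\X$. In this case, set
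\begin{equation}\label{eq:af}
a_f\coloneqq\esssup_{b\in\V_1}\Big(g_f\,\nu_f(b)+\sqrt{1-|b|^2}\Big).
\end{equation}
Then $\sqrt{1+g_f^2}\le a_f\le1+g_f$ holds $\m$-a.e., and
\begin{equation}\label{eq:main}
\pi^1_*|\D\chi_{\G_f}|=a_f\,\m+|\D f|^s,\qquad|\D\chi_{\G_f}|=\Lambda_f+(a_f-g_f)\,\Gamma_f .
\end{equation}
Moreover, for every bounded open $\Omega\subseteq\X$,
\begin{equation}\label{eq:relax}
|\D\chi_{\G_f}|(\Omega\times\R)=\inf\Big\{\liminf_j\int_\Omega\sqrt{1+(\lip f_j)^2}\dd\m:\ f_j\in\LIP_\loc(\Omega),\ f_j\to f\text{ in }L^1(\Omega)\Big\}.
\end{equation}
\end{thm}

The supremum in \eqref{eq:af} is taken in the lattice of $\m$-measurable functions. The bounds on $a_f$ are optimal: for every $g>0$, each value in $[\sqrt{1+g^2},1+g]$ occurs with $g_f=g$ on a set of positive measure (Example \ref{ex:line}). The next theorem says exactly when the lower bound is attained.

\begin{thm}[Validity of the classical formula]\label{thm:criterion}
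Let $(\X,\dist,\m)$ be a metric measure space. For $f\in\BV_\loc(\X)$ the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item the classical area formula holds for $f$;
\item for every $b\in\V$, we have $|\nu_f(b)|\le|b|$ at $\m$-a.e.\ point of $\{g_f>0\}$;
\item for every bounded open $\Omega$ there are $f_j\in\LIP_\loc(\Omega)$ such that $f_j\to f$ in $L^1(\Omega)$, $\int_\Omega\lip f_j\dd\m\to|\D f|(\Omega)$, and $\lip f_j\to g_f$ in $\m$-measure on $\Omega$.
\end{enumerate}
Furthermore, the classical area formula holds for all $f\in\BV_\loc(\X)$ if and only if
\begin{enumerate}[label={\rm(H)}]
\item for every $f\in\BV(\X)$ with $|\D f|\ll\m$ and every bounded open $\Omega$ there are $f_j\in\LIP_\loc(\Omega)$ such that $f_j\to f$ and $\lip f_j\to g_f$ in $L^1(\Omega)$.
\end{enumerate}
\end{thm}

Condition (H) says that the space $W^{1,1}$ defined through total variation and the one defined by $L^1$-relaxation of slopes coincide, with the same gradient. We refer to \cite{AD,APS} for these spaces.

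We turn to the normal. Its components $\nu_{\G_f}(b)$, for $b\in\V(\X)$, and $\nu_{\G_f}(\partial_t)$ are characterized by
\begin{equation}\label{eq:GG}
\begin{split}
\int_{\G_f}\eta(t)\dive(\zeta b)(x)\dd\m\dd t&=-\int\zeta(x)\eta(t)\,\nu_{\G_f}(b)\dd|\D\chi_{\G_f}|,\\
\int_{\G_f}\zeta(x)\eta'(t)\dd\m\dd t&=-\int\zeta(x)\eta(t)\,\nu_{\G_f}(\partial_t)\dd|\D\chi_{\G_f}|,
\end{split}
\end{equation}
for all Lipschitz $\zeta$ with bounded support and all $\eta\in C^1_c(\R)$.

\begin{thm}[Normal and change of variables]\label{thm:normal}
Let $(\X,\dist,\m)$ be a metric measure space, $f\in\BV_\loc(\X)$ and $b\in\V$. Then the components in \eqref{eq:GG} exist, and
\begin{equation}\label{eq:change}
\nu_{\G_f}(b)\,|\D\chi_{\G_f}|=\nu_{E_t}(b)(x)\,\Lambda_f,\qquad\nu_{\G_f}(\partial_t)\,|\D\chi_{\G_f}|=-\Gamma_f .
\end{equation}
The projections of these two measures onto $\X$ are $\nu_f(b)|\D f|$ and $-\m$. If the classical area formula holds for $f$, or if $\X$ is a PI space, then for $|\D\chi_{\G_f}|$-a.e.\ $(x,t)$
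\begin{equation}\label{eq:normal}
\big(\nu_{\G_f}(b),\nu_{\G_f}(\partial_t)\big)(x,t)=
\begin{cases}
a_f(x)^{-1}\big(g_f(x)\,\nu_f(b)(x),-1\big)&\text{if }x\notin S_f,\\
\big(\nu_{E_t}(b)(x),0\big)&\text{if }x\in S_f.
\end{cases}
\end{equation}
\end{thm}

On $\RCD(K,N)$ spaces one has $\nu_{E_t}=\nu_f$ for a.e.\ $t$ by \cite[Lemma 3.27]{BG}. Thus Theorem \ref{thm:normal} is a chart-free counterpart of \cite[Theorems 4 and 5]{ABP}.

On PI spaces the criterion can be tested on Lipschitz functions, and often on balls.

\begin{thm}\label{thm:PI}
Let $(\X,\dist,\m)$ be a PI space with more than one point. The classical area formula holds for all $f\in\BV_\loc(\X)$ if and only if
\begin{equation}\label{eq:lip}
|\D\varphi|=(\lip\varphi)\,\m\qquad\text{for every Lipschitz }\varphi .
\end{equation}
If $\X$ is also an infinitesimally Hilbertian length space, then this is equivalent to
\begin{equation}\label{eq:balls}
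\m(B_R(o))=\int_0^RP(B_r(o),\X)\dd r\qquad\text{for all }o\in\X\text{ and }R>0 .
\end{equation}
\end{thm}

These conditions are fragile. On every such PI space, \eqref{eq:lip} fails after $\m$ is multiplied by a suitable weight that is uniformly as close to $1$ as one likes (Example \ref{ex:unstable}). Nevertheless, it follows from a very weak curvature bound, Ohta's measure contraction property \cite{Ohta}.

\begin{thm}\label{thm:MCP}
Let $(\X,\dist,\m)$ be an $\MCP(K,N)$ space, with $K\in\R$ and $1<N<\infty$. Then \eqref{eq:lip} holds, and the classical area formula holds for Lipschitz functions. If $\X$ is a PI space, for instance if it is essentially non-branching, then the classical area formula holds for all $f\in\BV_\loc(\X)$.
\end{thm}

Since $\RCD(K,N)$ spaces are PI and satisfy $\MCP(K,N)$ \cite{Raj}, this contains the area formula of \cite{ABP}. We do not know whether the last assertion of Theorem \ref{thm:MCP} holds on every branching $\MCP(K,N)$ space. The Poincar\'e inequality proved for those spaces in \cite{EB} has exponent $p>N+1$, which is not enough for our argument.

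Finally, the equivalence in \cite[Theorem 3]{ABP} does not assume that $f$ is locally integrable. We determine the spaces on which this assumption can be dropped from Theorem \ref{thm:area}.

\begin{prop}\label{prop:L0}
For a metric measure space the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item every Borel $f\colon\X\to\R$ whose subgraph has finite perimeter in $\Omega\times\R$ for all bounded open $\Omega$ belongs to $\BV_\loc(\X)$;
\item for every ball $B$ there are a bounded open set $\Omega\supseteq B$ and $C,\delta>0$ such that $\m(E\cap B)\le C\,P(E,\Omega)$ for all Borel sets $E$ with $\m(E\cap\Omega)\le\delta$.
\end{enumerate}
\end{prop}

PI spaces satisfy ii), by the relative isoperimetric inequality. In i) the perimeter has to be finite on whole cylinders, and not just on bounded sets, as $f(x)=1/|x|$ on $\R$ shows.

Let us describe the method. Tangent spaces are not available, so we argue by duality. By the coarea formula, the perimeter of $\G_f$ is the total variation per unit height of the function $f(x)-t$. Its differential does not depend on $t$, so both approximating functions and test vector fields can be averaged in $t$. The outcome \eqref{eq:af} is modelled on the classical dual definition of the area functional, see \cite[Chapter 14]{Giusti}. It differs from $\sqrt{1+g_f^2}$ because, in general, $\nu_f(b)$ is bounded by $\|b\|_\infty$ but not by $|b|$. For Theorem \ref{thm:MCP} we use that contraction towards a point is almost measure preserving for short times, and we integrate the resulting estimate by a maximum principle. Transport with bounded density was used earlier to obtain Poincar\'e inequalities in \cite{vR,Raj} and to compare weak gradients in \cite{GN}. Section \ref{sec:prel} collects the background. The proofs and the examples are in Section \ref{sec:main}.

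\section{Preliminaries}\label{sec:prel}

\subsection{Metric measure spaces}
We denote by $\LIP_\loc(\Omega)$ the functions that are Lipschitz near each point of $\Omega$, and by $\LIP_{\rm bs}(\X)$ the Lipschitz functions with bounded support. We set $\dist_o\coloneqq\dist(o,\cdot)$ and
\[
\lip h(x)\coloneqq\limsup_{y\to x}\frac{|h(y)-h(x)|}{\dist(x,y)},\qquad\lip_ah(x)\coloneqq\inf_{r>0}\Lip\big(h|_{B_r(x)}\big),
\]
both being $0$ at isolated points. For locally Lipschitz $h$ and $c\in\R$ we have
\begin{equation}\label{eq:pyth}
\lip(h\circ\pi^1-c\,\pi^2)(x,t)=\sqrt{\lip h(x)^2+c^2}.
\end{equation}
Here $\le$ is the Cauchy--Schwarz inequality. For $\ge$, if $\lip h(x)>0$, take $y_i\to x$ realizing the slope and vertical increments $\pm c\,\dist(x,y_i)/\lip h(x)$. Otherwise move only vertically.

We write $E\Subset\Omega$ if $E$ is bounded and has positive distance from $\X\setminus\Omega$. The space $L^1_\loc(\m)$ consists of the functions that are integrable on bounded sets. We always fix real-valued Borel representatives.

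\subsubsection{BV calculus}
Following \cite{Mir03,AD}, for $f\in L^1_\loc(\m)$ and $\Omega$ bounded and open we set
\[
|\D f|(\Omega)\coloneqq\inf\Big\{\liminf_j\int_\Omega\lip f_j\dd\m:\ f_j\in\LIP_\loc(\Omega),\ f_j\to f\text{ in }L^1(\Omega)\Big\}.
\]
For an unbounded open set we take the supremum over its bounded open subsets. We write $f\in\BV_\loc(\X)$ if $|\D f|$ is finite on bounded open sets; then $|\D f|$ extends to a Borel measure. We write $f\in\BV(\X)$ if $f\in L^1(\m)$ and $|\D f|(\X)<\infty$. The perimeter is $P(E,\cdot)\coloneqq|\D\chi_E|$.

The total variation is subadditive in $f$, and it is local and $L^1$-lower semicontinuous on open sets. For Lipschitz $\zeta$ we have $|\D\zeta|\le(\lip\zeta)\m$ and $|\D(\zeta f)|\le|\zeta||\D f|+\Lip(\zeta)|f|\m$. The coarea formula \cite{Mir03} states that
\begin{equation}\label{eq:coarea}
|\D f|(B)=\int_\R P(\{f>t\},B)\dd t .
\end{equation}
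It holds for open $B$ when $f\in L^1_\loc(\m)$, and for Borel $B$ when $f\in\BV_\loc(\X)$. For a bounded interval $I=(\alpha,\beta)$, let $f_I\coloneqq(f\vee\alpha)\wedge\beta$. By \eqref{eq:coarea}, $|\D f_I|(B)=\Lambda_f(B\times I)$.

We use the following approximation theorem; see \cite{AD,DM} and \cite{APSh}.

\begin{thm}\label{thm:approx}
For $f\in\BV(\X)$ there are $f_j\in\LIP_{\rm bs}(\X)$ such that $f_j\to f$ in $L^1(\m)$ and $\int\lip f_j\dd\m\to|\D f|(\X)$.
\end{thm}

The definition of $|\D f|(\X\setminus C)$ then gives $\limsup_j\int_C\lip f_j\dd\m\le|\D f|(C)$ for closed $C$.

\subsubsection{Vector fields}\label{sec:fields}
A \emph{bounded derivation} \cite{Weaver,DM} is a linear map $b\colon\LIP_{\rm bs}(\X)\to L^\infty(\m)$ that satisfies the Leibniz rule and $|b(\varphi)|\le G\lip_a\varphi$ for some $G\in L^\infty(\m)$. The least such $G\ge0$ is denoted by $|b|$, and $\supp b$ is the support of $|b|\m$. We write $b\in\V$ if $\supp b$ is bounded and there is $\dive b\in L^\infty(\m)$ with
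\[
\int b(\varphi)\dd\m=-\int\varphi\dive b\dd\m\qquad\text{for all }\varphi\in\LIP_{\rm bs}(\X).
\]
By using cut-offs, $b$ and this identity extend to all Lipschitz functions. If $\zeta$ is Lipschitz, then $\zeta b\in\V$ and $\dive(\zeta b)=\zeta\dive b+b(\zeta)$. It follows that $b(\varphi_j)\to b(\varphi)$ weakly$^*$ whenever $\varphi_j\to\varphi$ pointwise with bounded Lipschitz constants. Moreover, $b(\varphi)=b(\psi)$ a.e.\ on $\{\varphi=\psi\}$ \cite[Section 1]{DM}.

The next lemma is essentially known (compare \cite{DM,DGPS}), and we include its short proof.

\begin{lem}\label{lem:fields}
Let $b\in\V$ and let $\{o_i\}_i$ be dense in $\X$. Then $|b|=\sup_i|b(\dist_{o_i})|$ a.e., and $|b(\varphi)|\le|b|\lip\varphi$ a.e.\ for every Lipschitz $\varphi$.
\end{lem}
\begin{proof}
Let $G\coloneqq\sup_i|b(\dist_{o_i})|\le|b|$. A $1$-Lipschitz $\varphi$ is the pointwise limit of the functions $\min_{i\le j}(\varphi(o_i)+\dist_{o_i})$. By locality and weak$^*$ continuity, $|b(\varphi)|\le G$.

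For a general Lipschitz $\varphi$ and a rational $\lambda>0$, the set $\{\lip\varphi<\lambda\}$ is a countable union of sets on which $\varphi$ is $\lambda$-Lipschitz. McShane's extension and locality give $|b(\varphi)|\le\lambda G$ a.e.\ on it. Thus $|b(\varphi)|\le G\lip\varphi$, and $G=|b|$ by minimality.
\end{proof}

The following is Di Marino's description of $\BV$ by integration by parts \cite{DM}; see also \cite{BG2}. It is proved there for $\BV(\X)$, and the local version follows by using Lipschitz cut-offs.

\begin{thm}\label{thm:DM}
Let $f\in\BV_\loc(\X)$. For every $b\in\V$ there is a unique $\nu_f(b)\in L^\infty(|\D f|)$ satisfying \eqref{eq:polar}, and $|\nu_f(b)|\le\||b|\|_{L^\infty(\m)}$. For every open $\Omega$,
\begin{equation}\label{eq:dual}
|\D f|(\Omega)=\sup\Big\{-\int f\dive b\dd\m:\ b\in\V_1,\ \supp b\Subset\Omega\Big\}.
\end{equation}
\end{thm}

The measure $\nu_f(b)|\D f|$ is bilinear in $(f,b)$ and vanishes outside $\supp b$. It equals $b(f)\m$ if $f$ is Lipschitz. We may therefore write
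\[
b(f)\coloneqq g_f\,\nu_f(b)\qquad\text{for all }f\in\BV_\loc(\X),
\]
and this expression is bilinear too. By \eqref{eq:dual},
\begin{equation}\label{eq:gsup}
g_f=\esssup_{b\in\V_1}b(f).
\end{equation}
From \eqref{eq:gsup} and the definition \eqref{eq:af} we get, for $f,h\in\BV_\loc(\X)$,
\begin{equation}\label{eq:stable}
|g_f-g_h|\le g_{f-h},\qquad|a_f-a_h|\le g_{f-h}\qquad\m\text{-a.e.}
\end{equation}

\subsection{PI spaces}
A \emph{PI space} is a metric measure space with $\m\ne0$ that is uniformly locally doubling and supports a weak local $(1,1)$-Poincar\'e inequality, as in \cite[Section 2.1]{ABP}. The Poincar\'e inequality then holds for $\BV_\loc$ functions, with $|\D f|$ on the right-hand side. We need three known facts about such spaces.
\begin{enumerate}[label=(P\arabic*)]
\item If $f\in\BV_\loc(\X)$, there are Lipschitz functions $\varphi_i$, $i\in\mathbb N$, such that the sets $\{f=\varphi_i\}$ cover $\m$-almost all of $\X$ \cite[Proposition 4.3]{KKST}.
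\item If $f\in\BV_\loc(\X)$, then $g_f=0$ a.e.\ on $\{f=0\}$. Indeed, perimeter is concentrated on the essential boundary \cite{Amb}, so by \eqref{eq:coarea} the measure $|\D f|$ vanishes on the density points of $\{f=0\}$.
\item Almost all of $\X$ is covered by countably many \emph{charts} $(U,\phi)$, with $U$ Borel and $\phi\colon\X\to\R^k$ Lipschitz \cite{Cheeger}. This means that for every Lipschitz $\varphi$ and a.e.\ $x\in U$ there is a unique $\mathrm d\varphi(x)\in\R^k$ with $\lip(\varphi-\mathrm d\varphi(x)\cdot\phi)(x)=0$.
\end{enumerate}
On a chart, $|\xi|_x\coloneqq\lip(\xi\cdot\phi)(x)$ is a norm for a.e.\ $x$, and $\lip\varphi(x)=|\mathrm d\varphi(x)|_x$. We denote the dual norm by $|\cdot|_x^*$. By \cite[Theorem 6.1]{Cheeger}, $\lip\varphi$ is the minimal $2$-weak upper gradient of $\varphi$. Hence, if $\X$ is infinitesimally Hilbertian, $|\cdot|_x$ comes from a scalar product for a.e.\ $x$.

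\subsection{The measure contraction property}
Geodesics are parametrized on $[0,1]$ with constant speed, and $\mathrm e_t(\gamma)\coloneqq\gamma_t$.

\begin{defn}
A point $o\in\X$ is a \emph{contraction point} if there are $\rho,M>0$ with the following property. For every Borel $A\subseteq B_\rho(o)$ there is a measure $\Pi_A$ on geodesics starting at $o$ such that
\begin{equation}\label{eq:contraction}
(\mathrm e_1)_*\Pi_A=\chi_A\m,\qquad(\mathrm e_t)_*\Pi_A\le t^{-M}\m\quad\text{for }t\in(0,1].
\end{equation}
\end{defn}

As in \cite{Ohta}, the measure of an $\MCP(K,N)$ space has full support. Such a space is uniformly locally doubling, and $K$ may be lowered, so we can assume $K<0$. Put $\kappa\coloneqq\sqrt{-K/(N-1)}$. The definition of $\MCP(K,N)$ provides, for all $o$ and all bounded Borel $A$, a measure $\Pi_A$ on geodesics starting at $o$ with $(\mathrm e_1)_*\Pi_A=\chi_A\m$ and
\[
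(\mathrm e_t)_*\bigg(t\Big(\frac{\sinh(t\kappa\,\dist(\gamma_0,\gamma_1))}{\sinh(\kappa\,\dist(\gamma_0,\gamma_1))}\Big)^{N-1}\Pi_A\bigg)\le\m .
\]
Since $u\coth u$ is increasing, $\sinh(tu)\ge t^{\kappa\coth\kappa}\sinh u$ for $0\le u\le\kappa$ and $0<t\le1$. Therefore every point is a contraction point, with $\rho=1$ and $M=1+(N-1)\kappa\coth\kappa$.

If the space is essentially non-branching, almost every pair of points is joined by a unique geodesic \cite{CM}, and so the space is PI by \cite{vR}.

\section{Main results}\label{sec:main}

\subsection{Auxiliary results}
Unless otherwise stated, $(\X,\dist,\m)$ is an arbitrary metric measure space. The first lemma localizes in the vertical variable the bounds of \cite[Theorem 5.1]{APS}.

\begin{lem}\label{lem:sandwich}
Let $f\colon\X\to\R$ be Borel. Then $\chi_{\G_f}\in\BV_\loc(\X\times\R)$ if and only if $f_I\in\BV_\loc(\X)$ for every bounded open interval $I$. In this case
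\begin{equation}\label{eq:sandwich}
\Lambda_f\le|\D\chi_{\G_f}|\le\Lambda_f+\Gamma_f .
\end{equation}
\end{lem}
\begin{proof}
Fix $I$ and a bounded open $\Omega$. Let $u_j\in\LIP_\loc(\Omega\times I)$ be an optimal sequence for $P(\G_f,\Omega\times I)$. Along a subsequence, $u_j(\cdot,t)\to\chi_{E_t}$ in $L^1(\Omega)$ for a.e.\ $t\in I$. Since $\lip(u_j(\cdot,t))(x)\le\lip u_j(x,t)$, Fatou's lemma gives
\begin{equation}\label{eq:low}
|\D f_I|(\Omega)=\int_IP(E_t,\Omega)\dd t\le P(\G_f,\Omega\times I).
\end{equation}

Conversely, let $h_j$ be an optimal sequence for $|\D f_I|(\Omega)$, and let $J\Subset I$ be an open interval. Choose smooth non-decreasing functions $\psi_j$ equal to $0$ on $(-\infty,-1/j]$ and to $1$ on $[1/j,\infty)$. The functions $u_j(x,t)\coloneqq\psi_j(h_j(x)-t)$ converge to $\chi_{\G_f}$ in $L^1(\Omega\times J)$, and $\lip u_j\le\psi_j'(h_j-t)(\lip h_j+1)$. Hence
\[
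\int_{\Omega\times J}\lip u_j\dd\m\dd t\le\int_\Omega\lip h_j\dd\m+\m\big(\{x\in\Omega:\operatorname{dist}(h_j(x),J)\le1/j\}\big).
\]
On $\{f\notin I\}$ the function $f_I$ takes values in $\partial I$, and $h_j\to f_I$ in measure. Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:up}
P(\G_f,\Omega\times J)\le|\D f_I|(\Omega)+\m(\Omega\cap\{f\in I\}).
\end{equation}

The equivalence follows from \eqref{eq:low} and \eqref{eq:up}. Letting $J\uparrow I$, we get \eqref{eq:sandwich} on bounded open rectangles. By outer regularity it holds on $B\times I$ for bounded Borel $B$. By monotone limits it holds for half-open intervals too, and then on all Borel sets by the monotone class theorem.
\end{proof}

For $f\in\BV_\loc(\X)$ we set
\[
\A_f\coloneqq\pi^1_*|\D\chi_{\G_f}|,\qquad F(x,t)\coloneqq f(x)-t .
\]
By \eqref{eq:sandwich}, $|\D f|\le\A_f\le|\D f|+\m$. The set $\{F>s\}$ is the vertical translate of $\G_f$ by $-s$. The coarea formula and Fubini's theorem then show that $F\in\BV_\loc(\X\times\R)$ and that
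\begin{equation}\label{eq:DF}
|\D F|(B\times I)=\int_\R P\big(\G_f,B\times(I+s)\big)\dd s=\Leb^1(I)\,\A_f(B)
\end{equation}
for Borel sets $B$ and intervals $I$.

\begin{lem}\label{lem:average}
Let $\eta\in C^\infty_c(0,1)$ be non-negative with $\int\eta=1$. For $\Omega$ open and $u\in\LIP_\loc(\Omega\times(0,1))$, set
\[
h_u(x)\coloneqq\int_0^1\eta(t)\big(u(x,t)+t\big)\dd t,\qquad c_u(x)\coloneqq\int_0^1\eta'(t)u(x,t)\dd t .
\]
Then $h_u\in\LIP_\loc(\Omega)$ and
\begin{equation}\label{eq:average}
\sqrt{\lip h_u(x)^2+c_u(x)^2}\le\|\eta\|_\infty\int_0^1\lip u(x,t)\dd t\qquad\text{for all }x\in\Omega .
\end{equation}
If $S\subseteq\Omega$ is a bounded Borel set and $u_j\to F$ in $L^1(S\times(0,1))$, then $h_{u_j}\to f$ and $c_{u_j}\to1$ in $L^1(S)$.
\end{lem}
\begin{proof}
Fix $x\in\Omega$. The function $u$ is Lipschitz on a neighbourhood of the compact set $\{x\}\times\supp\eta$. Hence
\[
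v(y,s)\coloneqq\int\eta(t)u(y,t+s)\dd t
\]
is Lipschitz near $(x,0)$. By the reverse Fatou lemma, $\lip v(x,0)\le\int\eta(t)\lip u(x,t)\dd t$.

The derivative $\partial_sv(y,s)=-\int\eta'(t)u(y,t+s)\dd t$ is continuous. Therefore
\[
v(y,s)-v(x,0)=h_u(y)-h_u(x)-c_u(x)s+o(|s|)\qquad\text{as }(y,s)\to(x,0),
\]
and \eqref{eq:average} follows from \eqref{eq:pyth}. The last assertion holds because the same integrals give $h_F=f$ and $c_F=1$.
\end{proof}

The next two lemmas are the two halves of the area formula.

\begin{lem}\label{lem:lower}
If $f\in\BV_\loc(\X)$ and $b\in\V_1$, then $\nu_f(b)|\D f|+\sqrt{1-|b|^2}\,\m\le\A_f$.
\end{lem}
\begin{proof}
Let $S\supseteq\supp b$ be closed and bounded. Multiply $F$ by a Lipschitz cut-off equal to $1$ near $S\times[0,1]$, and apply Theorem \ref{thm:approx} in $\X\times\R$. By \eqref{eq:DF}, we obtain Lipschitz functions $u_j$ with
\[
u_j\to F\ \text{ in }L^1(S\times(0,1)),\qquad\limsup_j\int_{S\times[0,1]}\lip u_j\dd\m\dd t\le\A_f(S).
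\]
The functions $h_{u_j}$ are Lipschitz on $\X$, and $\dive b=0$ outside $S$. By Lemma \ref{lem:average}, Lemma \ref{lem:fields} and the Cauchy--Schwarz inequality,
\begin{align*}
-\int f\dive b\dd\m+\int_S\sqrt{1-|b|^2}\dd\m&=\lim_j\int_S\Big(b(h_{u_j})+c_{u_j}\sqrt{1-|b|^2}\Big)\dd\m\\
&\le\limsup_j\int_S\sqrt{(\lip h_{u_j})^2+c_{u_j}^2}\dd\m\le\|\eta\|_\infty\A_f(S).
\end{align*}
We can take $\|\eta\|_\infty$ arbitrarily close to $1$.

Now let $C$ be closed and bounded, and put $\zeta_\eps\coloneqq(1-\dist(\cdot,C)/\eps)^+$. Apply the above to $\zeta_\eps b$ and $S=\{\dist(\cdot,C)\le\eps\}$. This gives
\[
\int\zeta_\eps\,\nu_f(b)\dd|\D f|+\int_C\sqrt{1-|b|^2}\dd\m\le\A_f(\{\dist(\cdot,C)\le\eps\}).
\]
As $\eps\downarrow0$ we get the claim on $C$, and inner regularity concludes the proof.
\end{proof}

\begin{lem}\label{lem:upper}
If $f\in\BV_\loc(\X)$, then $\A_f\le a_f\m+|\D f|^s$.
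\end{lem}
\begin{proof}
Let $\Omega$ be bounded and open, and let $W\in\V_1(\X\times\R)$ have $\supp W\Subset\Omega\times(0,1)$. Define
\[
b(\varphi)\coloneqq\int_0^1W(\varphi\circ\pi^1)(\cdot,t)\dd t,\qquad\beta\coloneqq\int_0^1W(\pi^2)(\cdot,t)\dd t .
\]
By Fubini's theorem, $b\in\V(\X)$ with $\dive b=\int_0^1\dive W(\cdot,t)\dd t$. Also $\supp b\Subset\Omega$, and $\beta=0$ outside $\Omega$.

For $p,q\in\Q$ and $o\in\X$, the function $p\,\dist_o\circ\pi^1+q\,\pi^2$ is $\sqrt{p^2+q^2}$-Lipschitz. Hence $p\,b(\dist_o)+q\beta\le\sqrt{p^2+q^2}$ a.e., which means $b(\dist_o)^2+\beta^2\le1$ a.e. By Lemma \ref{lem:fields}, $|b|^2+\beta^2\le1$ a.e. Consequently
\begin{align*}
-\int F\dive W\dd\m\dd t&=-\int f\dive b\dd\m-\int_\Omega\beta\dd\m\\
&\le\int_\Omega\Big(b(f)+\sqrt{1-|b|^2}\Big)\dd\m+|\D f|^s(\Omega)\le\int_\Omega a_f\dd\m+|\D f|^s(\Omega).
\end{align*}
By \eqref{eq:dual} in $\X\times\R$ and \eqref{eq:DF}, the supremum of the left-hand side over $W$ is $\A_f(\Omega)$. Since $a_f\le1+g_f$ is integrable on bounded sets, we conclude by outer regularity.
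\end{proof}

A construction of Meyers--Serrin type removes the singular part of the total variation, at the price of a change on a small set.

\begin{lem}\label{lem:MS}
Let $f\in\BV(\X)$, and let $U$ be a bounded open set with $|\D f|^s(\X\setminus U)=0$. Then there is $h\in\BV(\X)$ with $|\D h|\ll\m$ and $|\D(f-h)|(\X\setminus U)=0$.
\end{lem}
\begin{proof}
If $U=\X$, take $h=0$. Otherwise let $\delta\coloneqq\dist(\cdot,\X\setminus U)$, and for $i\in\mathbb Z$ set
\[
U_i\coloneqq\{2^{i-2}<\delta<2^{i+2}\},\qquad\zeta_i\coloneqq(1-|\log_2\delta-i|)^+ .
\]
The $\zeta_i$ form a locally finite Lipschitz partition of unity on $U$, with $\supp\zeta_i\Subset U_i$. Each point lies in at most four of the sets $U_i$. Choose $h_i\in\LIP_\loc(U_i)$ with
\[
\int_{U_i}\lip h_i\dd\m\le|\D f|(U_i)+2^{-|i|},\qquad(1+\Lip\zeta_i)\,\|h_i-f\|_{L^1(U_i)}\le2^{-|i|}.
\]
Then $r_i\coloneqq\zeta_i(h_i-f)$ belongs to $\BV(\X)$. The measure $|\D r_i|$ is concentrated on $U$ and has mass at most $2|\D f|(U_i)+2^{1-|i|}$.

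Thus $r\coloneqq\sum_ir_i\in\BV(\X)$, and $|\D r|\le\sum_i|\D r_i|$ is concentrated on $U$. Set $h\coloneqq f+r$. On $U$ the function $h=\sum_i\zeta_ih_i$ is locally Lipschitz, while on $\X\setminus U$ we have $|\D h|=|\D f|$. Hence $|\D h|\ll\m$.
\end{proof}

On a PI space, vector fields in $\V$ span the tangent space almost everywhere.

\begin{lem}\label{lem:charts}
Let $\X$ be a PI space and let $(U,\phi)$ be a chart, with $\phi\colon\X\to\R^k$.
\begin{enumerate}[label=\roman*)]
\item For $b\in\V$ and $\varphi$ Lipschitz, $b(\varphi)=\mathrm d\varphi\cdot b(\phi)$ and $|b|=|b(\phi)|_x^*$ a.e.\ on $U$.
\item There are norms $\|\cdot\|_x\le|\cdot|_x$ such that $g_\varphi=\|\mathrm d\varphi\|_x$ a.e.\ on $U$ for every Lipschitz $\varphi$.
\item There is a countable set $\mathcal W\subseteq\V$ such that $\{b(\phi)(x):b\in\mathcal W\}$ is dense in $\R^k$ for a.e.\ $x\in U$.
\end{enumerate}
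\end{lem}
\begin{proof}
i) By Lemma \ref{lem:fields}, a.e.\ on $U$ and for all $\xi\in\Q^k$,
\[
|b(\varphi)-\xi\cdot b(\phi)|\le|b|\,|\mathrm d\varphi-\xi|_x .
\]
This gives the first identity. With $\varphi=0$ it gives $|b(\phi)|_x^*\le|b|$. The converse inequality follows from the first identity and $|b|=\sup_i|b(\dist_{o_i})|$.

ii) For a.e.\ $x\in U$, the map $\Q^k\ni\xi\mapsto g_{\xi\cdot\phi}(x)$ extends to a seminorm $\|\cdot\|_x\le|\cdot|_x$. Since $|g_\varphi-g_{\xi\cdot\phi}|\le|\mathrm d\varphi-\xi|_x$, we have $g_\varphi=\|\mathrm d\varphi\|_x$ a.e.

To see that it is a norm, let $x$ also be a Lebesgue point of all the functions $g_{\xi\cdot\phi}$ with $\xi\in\Q^k$. Suppose that $\|\xi\|_x=0$ for some $\xi\in\R^k$, and put $\varphi\coloneqq\xi\cdot\phi$. Approximating $\xi$ by rational vectors, we get $|\D\varphi|(B_r(x))=o(\m(B_r(x)))$. The Poincar\'e inequality gives constants $c_r$ with $\fint_{B_{2r}(x)}|\varphi-c_r|\dd\m=o(r)$. By doubling, for fixed $\eps\in(0,1)$ and uniformly in $y\in B_r(x)$,
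\[
|\varphi(y)-c_r|\le\eps r\Lip\varphi+\fint_{B_{\eps r}(y)}|\varphi-c_r|\dd\m\le\eps r\Lip\varphi+o(r).
\]
Hence $|\xi|_x=\lip\varphi(x)=0$, that is, $\xi=0$.

iii) For each $\xi\in\Q^k$ choose countably many $b\in\V_1$ realizing \eqref{eq:gsup} for $\xi\cdot\phi$. Let $\mathcal W$ be the rational span of all these fields. For a.e.\ $x\in U$ we have
\[
\|\xi\|_x=\sup\{\xi\cdot b(\phi)(x):b\in\mathcal W\cap\V_1\}
\]
for rational $\xi$, and so for all $\xi$. By ii), the vectors $b(\phi)(x)$ with $b\in\mathcal W$ span $\R^k$. They form a vector space over $\Q$, so they are dense.
\end{proof}

The last lemma is the core of Theorem \ref{thm:MCP}. It needs no uniformity in the constants $\rho$ and $M$.

\begin{lem}\label{lem:contraction}
Suppose that $\X$ is uniformly locally doubling and that $\m$-a.e.\ point is a contraction point. Then \eqref{eq:lip} holds.
\end{lem}
\begin{proof}
The space $\X$ is proper and satisfies Lebesgue's differentiation theorem. Let $\varphi$ be $L$-Lipschitz, so that $|\D\varphi|=g\m$ with $g\le\lip\varphi$. Let $o$ be a non-isolated contraction point that is a Lebesgue point of $g$. We must show that $\lip\varphi(o)\le g(o)$.

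\emph{Step 1.} We claim that, if $R<\rho$ and $A\subseteq\bar B_R(o)$ is Borel, then
\begin{equation}\label{eq:short}
\limsup_{t\uparrow1}\frac1{1-t}\int|\varphi(\gamma_1)-\varphi(\gamma_t)|\dd\Pi_A(\gamma)\le R\int_Ag\dd\m .
\end{equation}
Let $C\subseteq A$ be compact, let $U\supseteq C$ be bounded and open, and let $\Pi'$ be the restriction of $\Pi_A$ to $\{\gamma_1\in C\}$. For $t$ close to $1$, $\Pi'$-a.e.\ curve maps $[t,1]$ into $U$. For $h\in\LIP_\loc(U)$, \eqref{eq:contraction} then gives
\[
\int|h(\gamma_1)-h(\gamma_t)|\dd\Pi'\le R\int_t^1\!\!\int\lip h(\gamma_s)\dd\Pi'\dd s\le R(1-t)t^{-M}\int_U\lip h\dd\m .
\]
Again by \eqref{eq:contraction}, the left-hand side is continuous with respect to $h\in L^1(U)$. So the same bound holds for $\varphi$, with $|\D\varphi|(U)$ in place of the last integral. The remaining curves contribute at most $LR(1-t)\m(A\setminus C)$. We let $t\uparrow1$, then shrink $U$ to $C$, and finally let $\m(A\setminus C)\to0$. This proves \eqref{eq:short}.

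\emph{Step 2.} Fix $\eps\in(0,1)$ and $y\ne o$ with $s\coloneqq\dist(o,y)<\rho/2$. Put
\[
r\coloneqq(1+\eps)s,\qquad H\coloneqq\frac1{\m(B_{\eps s}(y))},\qquad\Theta\coloneqq g(o)+H\eps^{-M}\int_{B_{2s}(o)}|g-g(o)|\dd\m .
\]
For $\tau\in(0,1]$, let $\mathcal P_\tau$ be the set of probability measures $\mu\le H\tau^{-M}\m$ concentrated on $\bar B_{\tau r}(o)$. The set $\mathcal P_1$ contains the normalized restriction of $\m$ to $B_{\eps s}(y)$. If $\tau\ge\eps$, then $\int g\dd\mu\le\Theta$ for all $\mu\in\mathcal P_\tau$.

Given $\mu\in\mathcal P_\tau$, expand its density in base two:
\[
\mu=H\tau^{-M}\sum_{i\ge1}2^{-i}\chi_{A_i}\m,\qquad A_i\subseteq\bar B_{\tau r}(o)\text{ Borel}.
\]
Set $\mu_t\coloneqq H\tau^{-M}\sum_i2^{-i}(\mathrm e_t)_*\Pi_{A_i}$. By \eqref{eq:contraction}, $\mu_t\in\mathcal P_{t\tau}$. In particular no $\mathcal P_\tau$ is empty. The quotients in \eqref{eq:short} are bounded by $LR\,\m(A)$, so we can sum that estimate over $i$ and get
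\begin{equation}\label{eq:dini}
\limsup_{t\uparrow1}\frac{\int\varphi\dd\mu-\int\varphi\dd\mu_t}{\tau-t\tau}\le r\int g\dd\mu\le r\Theta\qquad\text{if }\tau\ge\eps .
\end{equation}

\emph{Step 3.} Let $\Phi(\tau)\coloneqq\max_{\mu\in\mathcal P_\tau}\int\varphi\dd\mu$. Since $\bar B_r(o)$ is compact, the maximum is attained and $\Phi$ is upper semicontinuous. Applying \eqref{eq:dini} to a maximizer, we find
\[
\limsup_{\tau'\uparrow\tau}\frac{\Phi(\tau)-\Phi(\tau')}{\tau-\tau'}\le r\Theta\qquad\text{for }\tau\in(\eps,1].
\]
For $\Theta'>\Theta$, the function $\Phi(\tau)-r\Theta'\tau$ attains its maximum on $[\eps,1]$. By the last inequality, it can do so only at $\eps$. Hence $\Phi(1)\le\Phi(\eps)+r\Theta$.

Now $\Phi(1)\ge\varphi(y)-L\eps s$ and $\Phi(\eps)\le\varphi(o)+2L\eps s$. The same argument applies to $-\varphi$, so
\[
\frac{|\varphi(y)-\varphi(o)|}{\dist(o,y)}\le3L\eps+(1+\eps)\Theta .
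\]
By doubling, $H\,\m(B_{2s}(o))$ stays bounded as $y\to o$. Since $o$ is a Lebesgue point of $g$, it follows that $\Theta\to g(o)$. We let $y\to o$ and then $\eps\downarrow0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:area}]
The equivalence follows from Lemma \ref{lem:sandwich} and \eqref{eq:coarea}. Let $f\in\BV_\loc(\X)$. By \eqref{eq:sandwich}, there is a Borel function $c\colon\X\to[0,1]$ with $|\D\chi_{\G_f}|=\Lambda_f+c\,\Gamma_f$. Projecting onto $\X$,
\[
\A_f=(g_f+c)\m+|\D f|^s .
\]
Taking absolutely continuous parts in Lemma \ref{lem:lower} gives $a_f\le g_f+c$, and Lemma \ref{lem:upper} gives the converse. This proves \eqref{eq:main} and $a_f\le1+g_f$.

Testing \eqref{eq:af} with $sb$, where $s\in[0,1]\cap\Q$ and $b\in\V_1$, and using \eqref{eq:gsup}, we get $a_f\ge sg_f+\sqrt{1-s^2}$. Hence $a_f\ge\sqrt{1+g_f^2}$.

It remains to prove \eqref{eq:relax}, whose left-hand side equals $|\D F|(\Omega\times(0,1))$ by \eqref{eq:DF}. If $f_j\to f$ in $L^1(\Omega)$, then $f_j(x)-t\to F$ in $L^1(\Omega\times(0,1))$, so \eqref{eq:pyth} gives $\le$. Conversely, let $u_j$ be an optimal sequence for $|\D F|(\Omega\times(0,1))$. By Lemma \ref{lem:average}, $h_{u_j}\to f$ in $L^1(\Omega)$ and
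\[
\int_\Omega\sqrt{1+(\lip h_{u_j})^2}\dd\m\le\|\eta\|_\infty\int_{\Omega\times(0,1)}\lip u_j\dd\m\dd t+\|c_{u_j}-1\|_{L^1(\Omega)}.
\]
Let $j\to\infty$ and then $\|\eta\|_\infty\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Write $g\coloneqq g_f$. By Theorem \ref{thm:area}, i) means that $a_f=\sqrt{1+g^2}$ a.e. Condition ii) means that $|b(f)|\le g|b|$ a.e.\ for all $b\in\V$.

ii)$\Rightarrow$i). For $b\in\V_1$ we have $b(f)+\sqrt{1-|b|^2}\le g|b|+\sqrt{1-|b|^2}\le\sqrt{1+g^2}$.

i)$\Rightarrow$ii). We may assume $b\in\V_1$. Let $b'\in\V_1$, and let $s,\eps\ge0$ be rational with $s+\eps\le1$. Then $sb'+\eps b\in\V_1$, and its pointwise norm is at most $s+\eps|b|$. Insert this field in \eqref{eq:af} and take the supremum over $b'$. We get
\[
sg+\eps\,b(f)+\sqrt{1-(s+\eps|b|)^2}\le\sqrt{1+g^2}\qquad\m\text{-a.e.}
\]
Outside a single negligible set, this holds for all real $s,\eps\ge0$ with $s+\eps\le1$, by continuity. At such a point with $g>0$, put $s_0\coloneqq g/\sqrt{1+g^2}\in(0,1)$. Choose $\eps\coloneqq\min\{s_0,1-s_0\}$ and $s\coloneqq s_0-\eps|b|$. The left-hand side becomes
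\[
\sqrt{1+g^2}+\eps\big(b(f)-g|b|\big).
\]
Hence $b(f)\le g|b|$, and the same holds for $-b$.

iii)$\Rightarrow$i). The function $\omega(\ell)\coloneqq\sqrt{1+\ell^2}-\ell$ is bounded and continuous on $[0,\infty)$. So, whenever $\lip f_j\to g$ in measure on $\Omega$,
\begin{equation}\label{eq:omega}
\int_\Omega\sqrt{1+(\lip f_j)^2}\dd\m-\int_\Omega\lip f_j\dd\m\longrightarrow\int_\Omega\omega(g)\dd\m .
\end{equation}
With \eqref{eq:relax}, condition iii) gives $\A_f(\Omega)\le\int_\Omega\sqrt{1+g^2}\dd\m+|\D f|^s(\Omega)$. Since $a_f\ge\sqrt{1+g^2}$, i) follows.

i)$\Rightarrow$iii). We argue as in the proof of Reshetnyak's continuity theorem. Let $f_j$ be an optimal sequence in \eqref{eq:relax}, and put $\ell_j\coloneqq\lip f_j$ and $\alpha_j\coloneqq\arctan\ell_j$. Let $\alpha\coloneqq\arctan g$ outside $S_f$ and $\alpha\coloneqq\pi/2$ on $S_f$. By i),
\[
|\D f|=(\sin\alpha)\A_f,\qquad\m=(\cos\alpha)\A_f .
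\]
Let $\beta\colon\Omega\to[0,\pi/2]$ be continuous. The definition of $|\D f|$ on the open sets $\{\sin\beta>\tau\}$ and Fatou's lemma give
\[
\liminf_j\int_\Omega\ell_j\sin\beta\dd\m\ge\int_\Omega\sin\beta\dd|\D f| .
\]
Moreover,
\[
\sqrt{1+\ell_j^2}-\ell_j\sin\beta-\cos\beta=\frac{1-\cos(\alpha_j-\beta)}{\cos\alpha_j}\ge\frac{(\alpha_j-\beta)^2}4 .
\]
Integrating, we obtain
\[
\limsup_j\frac14\int_\Omega(\alpha_j-\beta)^2\dd\m\le\int_\Omega\big(1-\cos(\alpha-\beta)\big)\dd\A_f\le\frac12\int_\Omega(\alpha-\beta)^2\dd\A_f .
\]
The last integral can be made arbitrarily small, and $\m\le\A_f$. Hence $\alpha_j\to\alpha$ in $L^2(\Omega,\m)$, so $\ell_j\to g$ in measure. Then \eqref{eq:omega} and i) yield $\int_\Omega\ell_j\dd\m\to|\D f|(\Omega)$.

We prove the last assertion. If the classical formula holds for all functions, then (H) follows from iii) and Scheff\'e's lemma.

Conversely, assume (H) and let $f\in\BV_\loc(\X)$. By \eqref{eq:stable} and a cut-off, we may suppose that $f$ has bounded support. Given $\eps>0$, choose a bounded open set $U$ with $\m(U)<\eps$ and $|\D f|^s(\X\setminus U)=0$. Let $h$ be given by Lemma \ref{lem:MS}. By (H), $h$ satisfies iii), so $a_h=\sqrt{1+g_h^2}$. By \eqref{eq:stable}, $a_f=a_h$ and $g_f=g_h$ a.e.\ outside $U$. As $\eps$ is arbitrary, $a_f=\sqrt{1+g_f^2}$ a.e.
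\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
For a.e.\ $t$ the set $E_t$ has locally finite perimeter. Put $\sigma_t\coloneqq\nu_{E_t}(b)|\D\chi_{E_t}|$. For Lipschitz $\zeta$, the map
\[
t\mapsto\int\zeta\dd\sigma_t=-\int_{E_t}\dive(\zeta b)\dd\m
\]
is measurable. Hence $\sigma\coloneqq\int\sigma_t\otimes\delta_t\dd t$ is a well-defined finite signed measure, with $|\sigma|\le\||b|\|_\infty\Lambda_f$. Its density with respect to $\Lambda_f$ is a jointly Borel version of $\nu_{E_t}(b)(x)$.

By Fubini's theorem, the left-hand sides of \eqref{eq:GG} equal $-\int\zeta\eta\dd\sigma$ and $\int\zeta\eta\dd\Gamma_f$. Since $a_f>g_f$ a.e., \eqref{eq:main} shows that $\sigma$ and $\Gamma_f$ are absolutely continuous with respect to $|\D\chi_{\G_f}|$. This proves the existence of the components, and \eqref{eq:change}.

Clearly $\pi^1_*\Gamma_f=\m$. From $f=\int_\R(\chi_{E_t}-\chi_{\{t<0\}})\dd t$ and $\int\dive(\zeta b)\dd\m=0$ we get $\pi^1_*\sigma=\nu_f(b)|\D f|$.

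On $S_f\times\R$ we have $\Gamma_f=0$ and $|\D\chi_{\G_f}|=\Lambda_f$. This gives the second line of \eqref{eq:normal}, with no further assumption. For the first line, we claim that
\begin{equation}\label{eq:trunc}
g_{f_I}=g_f\quad\text{a.e.\ on }\{f\in I\},\qquad\text{for every bounded open interval }I.
\end{equation}
On a PI space this follows from (P2) and \eqref{eq:stable}. Suppose instead that the classical formula holds for $f$. On $X_I\coloneqq\X\times I$ the subgraphs of $f$ and $f_I$ coincide, and so do the corresponding measures $\Lambda$ and $\Gamma$. Comparing \eqref{eq:main} for the two functions on $X_I$, we find that a.e.\ on $\{f\in I\}$
\[
\omega(g_{f_I})\le a_{f_I}-g_{f_I}=a_f-g_f=\omega(g_f),\qquad\text{where }\omega(\ell)=\sqrt{1+\ell^2}-\ell .
\]
Since $\omega$ is strictly decreasing and $g_{f_I}\le g_f$, the claim follows.

By \eqref{eq:trunc}, for every bounded Borel set $B\subseteq\{f\in I\}\setminus S_f$,
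\[
\Lambda_f\big(B\times(\R\setminus I)\big)=|\D f|(B)-|\D f_I|(B)=0 .
\]
Letting $I$ range over intervals with rational endpoints, we see that over $\X\setminus S_f$ the measures $\Lambda_f$ and $\sigma$ are concentrated on the graph of $f$. They are therefore determined by their projections. Thus, on $(\X\setminus S_f)\times\R$,
\[
\Lambda_f=g_f\Gamma_f,\qquad\sigma=g_f\nu_f(b)\Gamma_f,\qquad|\D\chi_{\G_f}|=a_f\Gamma_f,
\]
which gives the first line of \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Assume \eqref{eq:lip}. A Lipschitz function satisfies condition iii) of Theorem \ref{thm:criterion} with a constant sequence, so the classical formula holds for it. For $f\in\BV_\loc(\X)$ take $\varphi_i$ as in (P1). By (P2) and \eqref{eq:stable}, $a_f=a_{\varphi_i}$ and $g_f=g_{\varphi_i}$ a.e.\ on $\{f=\varphi_i\}$. Hence $a_f=\sqrt{1+g_f^2}$ a.e.

Conversely, suppose that the classical formula holds for a Lipschitz function $\varphi$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:charts}, at a.e.\ point $x$ of a chart we have $\mathrm d\varphi(x)\cdot v\le g_\varphi(x)|v|_x^*$ for a dense set of $v\in\R^k$. Thus $\lip\varphi\le g_\varphi$ a.e., which proves \eqref{eq:lip}.

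Now let $\X$ be an infinitesimally Hilbertian length space. By the coarea formula, the right-hand side of \eqref{eq:balls} equals $|\D\dist_o|(B_R(o))$. Since $|\D\dist_o|\le\m$, condition \eqref{eq:balls} says that $g_{\dist_o}=1$ a.e., for every $o$. This follows from \eqref{eq:lip}, because $\lip\dist_o=1$ in a length space.

Assume finally \eqref{eq:balls}, and let $\{o_i\}_i$ be dense in $\X$. At a.e.\ point $x$ of a chart, let $Z_x\subseteq\R^k$ be the closure of $\{\pm\mathrm d\dist_{o_i}(x)\}_i$. By Lemmas \ref{lem:fields} and \ref{lem:charts},
\[
|v|_x^*=\max_{\xi\in Z_x}\xi\cdot v
\]
for a dense set of $v$, hence for all $v$. So the convex hull of the compact set $Z_x$ is the unit ball of $|\cdot|_x$. This ball is strictly convex, and therefore $Z_x$ contains its boundary. By \eqref{eq:balls} and Lemma \ref{lem:charts} ii), $\|\cdot\|_x=1$ on $Z_x$. Hence $\|\cdot\|_x=|\cdot|_x$, which is \eqref{eq:lip}.
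\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MCP}]
Lemma \ref{lem:contraction} gives \eqref{eq:lip}. Thus Lipschitz functions satisfy condition iii) of Theorem \ref{thm:criterion}, and the classical formula holds for them. The last assertion follows from Theorem \ref{thm:PI}, the case of a single point being trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L0}]
Assume ii), let $f$ be as in i), and fix a ball $B$. By Lemma \ref{lem:sandwich}, $\int_\R P(E_t,\Omega)\dd t<\infty$. Choose $t_0>0$ with $\m(\Omega\cap\{|f|\ge t_0\})\le\delta$. Applying ii) to $E_t$ and to $\X\setminus E_{-t}$, we get
\[
\int_{t_0}^\infty\m(B\cap\{|f|>t\})\dd t\le C\int_\R P(E_t,\Omega)\dd t<\infty .
\]
So $f\in L^1_\loc(\m)$, and Theorem \ref{thm:area} applies. This is the argument of \cite{ABP}.

Suppose now that ii) fails for $B=B_R(o)$, and put $B_k\coloneqq B_{R+k}(o)$. There are Borel sets $A_k$ with
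\[
\m(A_k\cap B_{k+2})\le2^{-k},\qquad\m(A_k\cap B)>2^kP(A_k,B_{k+2}).
\]
Let $\zeta_k\ge0$ be Lipschitz, equal to $1$ on $B_k$ and to $0$ outside $B_{k+1}$. Then $f_k\coloneqq\zeta_k\chi_{A_k}/\m(A_k\cap B)$ belongs to $\BV(\X)$, with $|\D f_k|(B_k)\le2^{-k}$ and $\int_Bf_k\dd\m=1$.

By the Borel--Cantelli lemma, $f\coloneqq\sum_kf_k$ is finite a.e., and it is not integrable on $B$. By lower semicontinuity, $|\D f_I|(\Omega)\le\sum_k|\D f_k|(\Omega)<\infty$ for every bounded open $\Omega$, uniformly in $I$. By Lemma \ref{lem:sandwich}, $\G_f$ has finite perimeter in $\Omega\times\R$. So i) fails.
\end{proof}

\subsection{Examples}

\begin{ex}[All area densities occur]\label{ex:line}
We use a weight of the type introduced in \cite[Example 4.8]{HKLL}. Let $C\subseteq\R$ be compact and nowhere dense, with $\Leb^1(C)>0$. For $\theta\in(0,1]$, let $\m=w\Leb^1$, where $w=1$ on $C$ and $w=\theta$ elsewhere. With the Euclidean distance this is a PI space.

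By Lemma \ref{lem:charts} i), the elements of $\V$ are the derivations $b(\varphi)=v\varphi'/w$ with $v\in\LIP_{\rm bs}(\R)$. As $\R\setminus C$ is open and dense, $b\in\V_1$ if and only if $|v|\le\theta$ everywhere. Fix $g>0$ and let $f(x)\coloneqq gx/\theta$. By \eqref{eq:gsup} and \eqref{eq:af}, a.e.\ on $C$
\[
g_f=g,\qquad a_f=\max_{0\le\tau\le1}\Big(g\tau+\sqrt{1-\theta^2\tau^2}\Big).
\]
As $\theta$ runs through $(0,1]$, this takes every value in $[\sqrt{1+g^2},1+g)$.

For the remaining value we argue in the spirit of \cite[Example 7.4]{AD}. Take $\m=\Leb^1+\delta_0$ and $f=g\chi_{(0,\infty)}$. The approximations $g\min\{1,(jx-1)^+\}$ show that $|\D f|\le g\delta_0$. Let $b(\varphi)\coloneqq(1-|x|)^+\varphi'$ away from the origin and $b(\varphi)(0)\coloneqq0$. Then $b\in\V_1$, $|b|(0)=0$ and $\nu_f(b)|\D f|=g\delta_0$. Hence $g_f(0)=g$ and $a_f(0)=1+g$.
\end{ex}

\begin{ex}[Instability]\label{ex:unstable}
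Let $(\X,\dist,\m)$ be a PI space with more than one point, and let $\theta\in(0,1)$. We construct a Borel weight $w\colon\X\to\{\theta,1\}$ such that the classical area formula fails on $(\X,\dist,w\m)$.

Take a non-constant $\varphi\in\LIP_{\rm bs}(\X)$. By the Poincar\'e inequality, $V\coloneqq\int\lip\varphi\dd\m>0$. For $j\ge1$, averaging over translations gives $s_j\in\R$ such that the closed set $T_j\coloneqq s_j+j^{-1}(\mathbb Z+[0,4^{-j}])$ satisfies
\[
\int_{\{\varphi\in T_j\}}\lip\varphi\dd\m\le4^{-j}V .
\]
Let $\psi_j(t)\coloneqq4^j\int_0^t\chi_{T_j}\dd\Leb^1$. Then $\psi_j\circ\varphi\to\varphi$ uniformly, and $\lip(\psi_j\circ\varphi)\le4^j\chi_{\{\varphi\in T_j\}}\lip\varphi$.

Put $w\coloneqq\theta$ on $\bigcup_j\{\varphi\in T_j\}$ and $w\coloneqq1$ elsewhere. The total variation of $\varphi$ in the PI space $(\X,\dist,w\m)$ is at most $\theta V$. On the other hand, $\int w\lip\varphi\dd\m\ge\theta V+\frac23(1-\theta)V$. So \eqref{eq:lip} fails, and Theorem \ref{thm:PI} applies.
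\end{ex}

\begin{ex}[Balls do not suffice for general norms]
Equip $\R^2$ with the $\ell^1$ distance and the measure $w(x_1)\Leb^2$, where $w$ is as in Example \ref{ex:line} and $\theta<1$. This is a geodesic PI space. The fields $\zeta\partial_2$, with $\zeta\in\LIP_{\rm bs}(\R^2)$ and $|\zeta|\le1$, belong to $\V_1$. Since $|\partial_2\dist_o|=1$ a.e., we get $g_{\dist_o}=1$, so \eqref{eq:balls} holds. For $\varphi(x)=x_1$, approximating by functions of $x_1$ alone and using Example \ref{ex:line} gives $g_\varphi\le\theta<\lip\varphi$ a.e.\ on $C\times\R$. Thus the second part of Theorem \ref{thm:PI} fails if infinitesimal Hilbertianity is omitted.
\end{ex}

\end{document}
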